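# A short algebraic proof of the Li–Yang–Ye formula for differences of Weber class invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Ye factored the norm of the difference of two Weber class invariants belonging to the same imaginary quadratic field, and deduced the Yui–Zagier conjecture on discriminants. We give a short proof of their formula for all conductors, all $s\mid 24$ and all primes. It uses no Borcherds products, Weil representations, Eisenstein series or tables of local integrals.

## 1. Introduction

### 1.1. The theorem

Let $\mathfrak f(\tau)=q^{-1/48}\prod_{k\ge1}(1+q^{k-1/2})$. Let $\Delta<0$ satisfy $\Delta\equiv1\pmod 8$ and $3\nmid\Delta$. A class $\mathfrak A\in\mathrm{Cl}(\Delta)$ contains a lattice $\mathbb Z\tau+\mathbb Z$ with $\tau=(-b+\sqrt\Delta)/2a$, where $b^2-4ac=\Delta$ and $a,c>0$ are even. The number
$$f(\mathfrak A)=\zeta_{48}^{\,b(a-c-ac^2)}\,\mathfrak f(\tau) \tag{1}$$
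depends only on $\mathfrak A$ and is an integer of the ring class field [YZ].

Fix $s\mid24$ and two such discriminants $D_1,D_2$ belonging to the same field $K$. Write
$$D_i=D_0t_i^2,\quad \gcd(t_1,t_2)=1,\quad t=t_1t_2,\quad D=D_0t^2,\quad M=|D_0|t .$$
Here $D_0$ need not be fundamental. Take $\mathfrak A_i\in \mathrm{Cl}(D_i)$, distinct if $D_1=D_2$, and put
$$\Pi=\prod_{\mathfrak B\in \mathrm{Cl}(D)}\bigl(f(\mathfrak A_1\mathfrak B)^{24/s}-f(\mathfrak A_2\mathfrak B)^{24/s}\bigr)\in K .$$

Write $o_p$ for the $p$-adic order and $s_p$ for the $p$-part of $s$. Put $\epsilon(p)=1,-1,0$ for $p$ split, inert, ramified in $K$. For $n>0$, let $\rho_p(n)$ be the number of ideals of $\mathcal O_K$ of norm $p^{o_p(n)}$, and let $\rho^{(L)}(n)=\prod_{p\nmid L}\rho_p(n)$. Put $\rho^{(L)}(0)=h_K/2$.

Let $\mathfrak a$ be an invertible $\mathcal O_{D_0}$-ideal in the class $\mathfrak A_1^{-1}\mathfrak A_2\in\mathrm{Cl}(D_0)$, and let $Q(z)=t\operatorname{Nm}z/\operatorname{Nm}\mathfrak a$. To $\xi\in\mathfrak a$ we attach
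$$\tilde n=\operatorname{Nm}\xi/\operatorname{Nm}\mathfrak a,\qquad n=M-\tilde n,\qquad \alpha=\xi/\sqrt D,\qquad m=n/M=1-Q(\alpha).$$
Assume $n\ge0$. For a prime $p$, normalize $\operatorname{vol}(\mathfrak a_p)=1$ and put
$$\nu_k=p^k\operatorname{vol}\{z\in\alpha+\mathfrak a_p:\ Q(z)+m\in p^k\mathbb Z_p\}\qquad(k\ge0).$$

For $p\mid D$, let $W_p(X)=(1-X)\sum_k\nu_kX^k$, multiplied by $1-\epsilon(p)X$ if $n=0$. We shall see in §5 that this is a polynomial. Set
$$\delta_p(\xi)=W_p(1),\qquad \delta'_p(\xi)=-W_p'(1).$$
For $p\nmid D$, set $\delta_p'(\xi)=\frac12\bigl(o_p(n/s_p)+1\bigr)$ if $p$ is inert, $n>0$ and $o_p(n)$ is odd. Otherwise set $\delta'_p(\xi)=0$.

Finally, let $s'=s_3$ if $3$ is inert and $s'=1$ otherwise. Let $P_s(n)$ be the set of pairs $(A,B)$ of positive integers with $A^2\mid n$, $B^2\mid\tilde n$ and $AB=2r$, where
$$s'\mid r\mid s,\qquad \frac{n\tilde n}{4r^2}\equiv19\pmod{s/r}.$$

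**Theorem** ([LYY, Theorem 4.1]). *For every prime $\ell$,*
$$\operatorname{ord}_\ell|\Pi|^2=\sum_{\substack{n+\tilde n=M\\ n,\tilde n\ge0}}\ \sum_{(A,B)\in P_{s/s_\ell}(n)}\rho^{(D\ell)}\!\Bigl(\frac n{A^2}\Bigr)\sum_{\substack{\xi\in B\mathfrak a\\ \operatorname{Nm}\xi=\tilde n\operatorname{Nm}\mathfrak a}}\delta'_\ell(\xi)\prod_{\substack{p\mid D\\p\ne\ell}}\delta_p(\xi). \tag{2}$$

The right side is unchanged if $\mathfrak a$ is rescaled or conjugated.

### 1.2. Agreement with the statement in [LYY]

In [LYY, §3.3] the local factors for $p\mid D$ are defined by the expansion $\delta_p+\delta_p'\,\sigma\log p+O(\sigma^2)$ of the Whittaker integral
$$\int_{\mathbb Q_p}\int_{\alpha+\mathfrak a_p}\psi\bigl(-b(Q(z)+m)\bigr)\max(1,|b|_p)^{-\sigma}\,dz\,db,$$
divided by $L_p(\sigma,\epsilon)$ when $n=0$. Their inner integral is over the coset that completes $\alpha$ to an integral matrix, and Lemma 1 identifies this coset with $\alpha+\mathfrak a_p$. Now $\int_{p^{-k}\mathbb Z_p}\psi(bx)\,db$ equals $p^k$ for $x\in p^k\mathbb Z_p$ and $0$ otherwise. So their function is $W_p(p^{-\sigma})$.

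Three points of notation remain.

- Their $2\operatorname{ord}_\ell\Pi$ is $\operatorname{ord}_\ell|\Pi|^2$.
- They sum over $\tilde\alpha=\xi/B$. The local factors are to be evaluated at $\xi$, as in the last display of their proof.
- Their definition of $\rho'_\ell(n)$ equates $\sum_{j\ge1}\rho_\ell(n/\ell^j)$ with $o_\ell(n)+1$. This is a misprint. The sum is $\frac12(o_\ell(n)+1)$, which is the value used in their Theorem 4.3 and Example 4.4, and here.

### 1.3. Earlier work, and what is new

Gross and Zagier [GZ] factored differences of singular moduli, both analytically and by counting isomorphisms between reduced elliptic curves. Lauter and Viray [LV] extended the counting method for $j$ to non-fundamental discriminants. Yui and Zagier [YZ] conjectured analogues for $f$, and Li and Yang [LY] proved the case of coprime discriminants. For coprime discriminants and $s=1$, Tsai and Ye [TY] have given an algebraic proof.

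The only earlier proof of (2) that I know is that of [LYY]. It combines the Borcherds products of [LY], Schofer's CM value formula, and case-by-case evaluations of Whittaker functions at $2$, at $3$ and at the primes dividing $D$.

What is new here is the proof. It follows the counting strategy of [GZ], with two simplifications.

1. The invariance group of $\mathfrak f^{24/s}$ is cut out by the single congruence $ab\equiv5cd\pmod{2s}$ (Lemma 3). This replaces the $2$-adic and $3$-adic tables and explains the number $19\equiv-5\pmod{24}$.
2. One computation with torsion points gives the supersingular multiplicities for all conductors, directly in the form $\sum\nu_k$ (Proposition 6). Thus the $\delta_p$ and $\delta'_p$ never have to be tabulated, and the theorems of Gross and Keating on quasi-canonical liftings are not needed.

Integral formulas for such multiplicities were found earlier by Q. Li [Li], using the Lubin–Tate tower. We do not use them. The unfolding in §6 is standard; compare [KRY].

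Besides (1) and textbook facts about modular functions, complex multiplication and quadratic fields, we use four classical results. They are stated below as Inputs A–D.

## 2. Isomorphisms between the reductions

Write $\mathcal O=\mathcal O_D$. Choose lattices $\Lambda_i\subset K$ in the classes $\mathfrak A_i$ and put $E_i=\mathbb C/\Lambda_i$. These curves are not isomorphic. Checking prime by prime,
$$\operatorname{Hom}(E_1,E_2)=t_2(\Lambda_1\mathcal O_{D_0})^{-1}(\Lambda_2\mathcal O_{D_0}).$$
After rescaling $\Lambda_2$ this ideal is $\mathfrak a$, and its degree form is $Q$. The same holds for the pair $(\mathfrak b\Lambda_1,\mathfrak b\Lambda_2)$, for any invertible $\mathcal O$-ideal $\mathfrak b$. Everything in §§2–4 applies to each such pair.

A $\mathbb Q_p$-linear endomorphism of $K_p$ is uniquely $\alpha+\beta$, with $\alpha\in K_p$ and $\beta$ antilinear. Its *degree* is its determinant with respect to oriented bases of $\Lambda_1$ and $\Lambda_2$. This equals $Q(\alpha)+\deg\beta$. We call the map *integral at $p$* if it sends $\Lambda_{1,p}$ into $\Lambda_{2,p}$.

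Taking adjugate matrices exchanges the roles of $\Lambda_1$ and $\Lambda_2$. It preserves degree, integrality and the decomposition $\alpha+\beta$. So in a local question at $p$ we may assume $p\nmid t_2$. After rescaling we may then assume
$$\Lambda_{1,p}=\mathcal O_p,\qquad \Lambda_{2,p}=\mathfrak a_p=\mathcal O_{D_0,p},\qquad Q=(\text{unit})\cdot t\operatorname{Nm}. \tag{$*$}$$

**Lemma 1.** *Assume $(*)$ and write $\beta(x)=-z\bar x$. Then $\deg\beta=-Q(z)$, and $u^{-1}\beta u$ corresponds to $z\bar u/u$. The map $\alpha+\beta$ is integral at $p$ if and only if $\sqrt D\alpha\in\mathfrak a_p$ and $z\in\alpha+\mathfrak a_p$.*

*Proof.* The first two claims are immediate. For the last, $\alpha+\beta$ sends the basis $1$, $\theta=(D+\sqrt D)/2$ to $\alpha-z$ and $(\alpha-z)\bar\theta+\sqrt D\alpha$. ∎

Fix a valuation $v$ of $\overline{\mathbb Q}\subset\mathbb C$ with $v(\ell)=1$, and put $\bar v(x)=v(\bar x)$. Unless a modulus is given, congruences between algebraic numbers are modulo the prime of $v$. All curves $\mathbb C/\Lambda$ with $\Lambda\subset K$ have good reduction at $v$. The quasi-isogenies induced by the identity of $\mathbb C$ identify all the spaces $\operatorname{Hom}\otimes\mathbb Q$ between their reductions with one algebra $\mathbb B\supset K$. For $p\neq\ell$ it acts on the rational Tate module $K_p$, compatibly with degrees.

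**Input A** (Deuring; see [La, Ch. 13]). If $\ell$ does not split, the reductions are supersingular and $\mathbb B$ is the quaternion algebra ramified at $\ell$ and $\infty$. If $\ell$ splits, they are ordinary and $\mathbb B=K$. In that case the Tate module of the $\ell$-power torsion points of $\bar E_i$ is $\pi(\Lambda_{i,\ell})$, where $\pi$ is one of the two projections $K_\ell\to\mathbb Q_\ell$. The valuation $\bar v$ gives the other projection.

It follows that an element $\phi\in\mathbb B$ of degree $1$ is an isomorphism $\bar E_1\to\bar E_2$ if and only if
$$\phi\text{ is integral at all }p\ne\ell,\quad\text{and, if $\ell$ splits,}\quad\pi(\phi\Lambda_{1,\ell})=\pi(\Lambda_{2,\ell}). \tag{3}$$
Indeed, under (3) some $\ell^k\phi$ is an isogeny of degree $\ell^{2k}$, and its kernel is forced to be $\bar E_1[\ell^k]$. Under $(*)$, the last condition says that $\pi(\phi)$ is a unit.

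From now on "isomorphism" means an isomorphism $\bar E_1\to\bar E_2$. We write it as $\phi=\alpha+\beta$, with $\alpha\in K$ and $\beta\in\mathbb B$ antilinear.

**Lemma 2.** *If $\phi$ is an isomorphism, then $\xi=\sqrt D\alpha$ lies in $\mathfrak a$, and $\phi\notin\mathfrak a_\ell$. In particular, if $\ell\nmid D$, then $\beta\neq0$ and $\ell$ is inert.*

*Proof.* Lemma 1 gives $\xi\in\mathfrak a_p$ for $p\neq\ell$. At $\ell$, assume $(*)$. Since $\sqrt{D_0}\mathcal O_K\subset\mathcal O_{D_0}$, it suffices to show that $t\alpha\in\mathcal O_{K,\ell}$.

If $\ell$ splits, this holds because $\pi(\alpha)$ and $t\operatorname{Nm}\alpha$ are units. Otherwise $\ell$ is odd, and $2\alpha=\phi+(\alpha-\beta)$ is a sum of two elements of degree $1$ in the division algebra $\mathbb B_\ell$. Hence $Q(\alpha)\in\mathbb Z_\ell$, which suffices.

Finally, if $\phi\in\mathfrak a_\ell$, then $\phi\in\mathfrak a$ would give $E_1\cong E_2$. ∎

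So each isomorphism has invariants $\xi,n,\tilde n$, and $\deg\beta=m\ge0$.

For odd $\ell$ we also attach a multiplicity to $\phi$. Number the points of order $2$ on $E_1$ and $E_2$ compatibly with $\phi$. This gives Legendre equations $Y^2=X(X-1)(X-\lambda_i)$, with $\lambda_1\equiv\lambda_2$, in which $\phi$ is the identity. Put
$$\mu(\phi)=v(\lambda_1-\lambda_2).$$
This does not depend on the numbering, because $\lambda_i$ and $1-\lambda_i$ are units.

## 3. Weber's function

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The group $\Gamma_\theta=\langle S,T^2\rangle$ consists of the matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb Z)$ congruent to $1$ or $S$ modulo $2$. Equivalently, $ab\equiv cd\pmod2$. We use the classical identities
$$\mathfrak f(S\tau)=\mathfrak f(\tau),\quad \mathfrak f(T^2\tau)=\zeta_{24}^{-1}\mathfrak f(\tau),\quad \mathfrak f^{24}=\frac{16}{\lambda(1-\lambda)},\quad (\mathfrak f^{24}-16)^3=j\,\mathfrak f^{24}.$$
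We also use repeatedly that every unit modulo $24$ is its own inverse.

**Lemma 3.** *For $\gamma\in\Gamma_\theta$, the integer $a^2-5c^2$ is prime to $6$, and*
$$\mathfrak f(\gamma\tau)=\zeta_{48}^{-(a^2-5c^2)(ab-5cd)}\,\mathfrak f(\tau).$$

*Proof.* Put $u=a^2-5c^2$, $u'=b^2-5d^2$ and $2k=ab-5cd$. Then $uu'=4k^2-5$, which is prime to $6$. Replacing $\gamma$ by $\gamma T^2$ changes $uk$ into $u(k+u)\equiv uk+1\pmod{24}$. Replacing $\gamma$ by $\gamma S$ changes $uk$ into
$$-u'k\equiv-uk(4k^2-5)=uk-4u(k^3-k)\equiv uk\pmod{24}.$$
The formula holds for $\gamma=1$, hence on all of $\Gamma_\theta$. ∎

**Adapted bases.** For $p=2,3$ choose a basis of $\Lambda_{i,p}$ as follows. If $p$ splits, take eigenvectors of $K_p=\mathbb Q_p\times\mathbb Q_p$, in a fixed order. If $p=3$ is inert, take a basis orthogonal for the norm form. Scale one vector so that the basis has determinant $1$ relative to an oriented $\mathbb Z$-basis.

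Since $\mathrm{SL}_2(\mathbb Z)\to \mathrm{SL}_2(\mathbb Z/96)$ is onto, some oriented basis $(\omega_1,\omega_2)$ of $\Lambda_i$ is congruent to these bases modulo $96$. Let $\tau_i=\omega_1/\omega_2$. Its form $[a,b,c]$ has $16\mid a,c$, and either $3\mid a,c$ or $3\mid b$. So (1) becomes
$$f(\mathfrak A_i)=\mathfrak f(\tau_i).$$

(This also explains why $\Pi\in K$. An element of $\operatorname{Gal}(\overline{\mathbb Q}/K)$ acts on all our curves and their torsion through one idele. It preserves adapted bases up to rescaling the second vector, and that rescaling does not change a function with rational $q$-expansion. So it permutes the factors of $\Pi$.)

Suppose $\ell\nmid2s$. For $p\mid 2s$, an isomorphism $\phi$ has a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb Z_p)$ in the adapted bases, whose rows give the images of the basis vectors. Call $\phi$ *$s$-good* if
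$$ab\equiv5cd\pmod{2s\mathbb Z_p}\qquad\text{for all }p\mid2s.$$
Write $A\mid\beta$ if $\beta/A$ is integral at the primes dividing $A$.

**Lemma 4.** *Let $\ell\nmid2s$. The number of $(A,B)\in P_s(n)$ with $A\mid\beta$ and $\xi\in B\mathfrak a$ is $1$ if $\phi$ is $s$-good, and $0$ otherwise.*

*Proof.* Both sides factor over the primes $p\mid 2s$, so we work in one $\mathbb Z_p$.

Suppose $p$ splits. Then $\alpha$ and $\beta$ are the diagonal and antidiagonal parts of the matrix, so $ad=\tilde n/M$ and $bc=-n/M$. Put $x=ab/2$ and $y=cd/2$. At least one of them is integral.

Since $ad-bc=1$, either $a,d$ are units or $b,c$ are units. Hence a factorization $2r=AB$ with $A\mid b,c$ and $B\mid a,d$ exists exactly when $r\mid x,y$, and it is then unique. We must therefore count the $r\mid s$ with
$$r\mid x,y\qquad\text{and}\qquad (x/r)(y/r)\equiv5\pmod{s/r}. \tag{4}$$

Both (4) and goodness force $x,y$ to be integral, and the only candidate in (4) is $r=\gcd(x,y,s)$. For this $r$, goodness says that $x/r\equiv5y/r\pmod{s/r}$. If $s/r$ is a unit, both congruences hold. Otherwise each forces $x/r$ and $y/r$ to be units, and then they are equivalent.

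Suppose $p=3$ is inert, so that $r$ has $3$-part $3$. Goodness says $ab+cd\equiv0$, that is, $(b,d)\equiv\pm(-c,a)\pmod3$. Equivalently, the matrix commutes or anticommutes with $S$ modulo $3$. In both bases $\sqrt D$ acts as $\pm S$ modulo $3$. So goodness says that $3\mid\beta$ or $3\mid\alpha$, and these two cases are exclusive. ∎

**Input B.** Let $N\ge3$ be prime to $\ell$. Let $g$ be a modular function of level $N$ with rational $q$-expansion that is integral over $\mathbb Z[j]$. If the triples $(\mathbb C/(\mathbb Z\tau+\mathbb Z),\tau/N,1/N)$ at two CM points have isomorphic reductions, then the two values of $g$ are congruent. This holds because $g$ is regular on the smooth moduli scheme $Y(N)$ over $\mathbb Z[1/N]$ [KM, Cor. 4.7.2].

**Proposition 5.** *Put $g_i=f(\mathfrak A_i)^{24/s}$. If $\ell=2$, then $v(g_1-g_2)=0$. If $\ell$ is odd, then*
$$2v(g_1-g_2)=\sum_{\phi\ (s/s_\ell)\text{-good}}\Bigl(\mu(\phi)-\tfrac12o_\ell(s)\Bigr).$$

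*Proof.* **The case $\ell\nmid2s$.** The $g_i$ are units. With $\lambda_i=\lambda(\tau_i)$,
$$g_1^s-g_2^s=(\text{unit})\cdot(\lambda_1-\lambda_2)\bigl(\lambda_1-(1-\lambda_2)\bigr).$$
Isomorphisms with matrix $1$ modulo $2$ exist exactly when $\lambda_1\equiv\lambda_2$, and then there are two. The same holds for matrix $S$ and $\lambda_1\equiv1-\lambda_2$. Hence $2v(g_1^s-g_2^s)$ is the sum of $\mu(\phi)$ over the $1$-good $\phi$. If there are none, we are done.

Otherwise take a $1$-good $\phi$, and lift its matrix modulo $4s$ to $\gamma\in\Gamma_\theta$. By Lemma 3, $\mathfrak f^{24/s}$ has level $2s$. Input B and Lemma 3 give
$$g_1\equiv\mathfrak f(\gamma\tau_2)^{24/s}=\zeta g_2,$$
where $\zeta^s=1$, and $\zeta=1$ exactly when $\phi$ is $s$-good. The $s$-th roots of unity are pairwise incongruent, so $\zeta$ is independent of $\phi$. For the same reason, $v(g_1-g_2)$ equals $v(g_1^s-g_2^s)$ if $\zeta=1$, and $0$ otherwise.

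**The case $\ell=3\mid s$.** Apply the first case to the $g_i^3$. If no $\phi$ is $(s/3)$-good, both sides vanish. Otherwise $g_1\equiv g_2$, and the reductions are supersingular by Lemma 2. Thus $\lambda_1\equiv\lambda_2\equiv-1\equiv1-\lambda_2$. So there are four $1$-good isomorphisms, and all are $(s/3)$-good.

The ring class field of $\mathcal O$ is unramified at $3$, so $v(g_1-g_2)\ge1$. The identity
$$g_1^3-g_2^3=(g_1-g_2)\bigl((g_1-g_2)^2+3g_1g_2\bigr)$$
now gives $2v(g_1-g_2)=2v(g_1^3-g_2^3)-4\cdot\frac12$, as required.

**The case $\ell=2$** (compare [TY, §3]). The reductions are ordinary, and they are not isomorphic by Lemma 2. So the $j(E_i)$ are incongruent units. It suffices to show that $F_i=\mathfrak f(\tau_i)^{24}$ is a unit, for then $j(E_i)\equiv F_i^2$.

The cubic $(F-16)^3-jF\equiv F(F^2-j)$ has exactly one non-unit root. Its roots correspond to the three points of order $2$. If these have abscissae $e,e',e''$, the first point gives the root
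$$-16(e'-e'')^2/\bigl((e-e')(e-e'')\bigr).$$
On a model with good reduction, only the point in the kernel of reduction has non-integral abscissa, so it gives the non-unit root. This point spans an $\mathcal O$-stable subgroup. But $F_i$ belongs to $(\omega_1+\omega_2)/2$, which does not. ∎

## 4. The multiplicities

In this section $\ell$ is odd, $(*)$ holds at $\ell$, and the $\nu_k$ are taken at $p=\ell$. Write $|\cdot|$ for the $\ell$-adic absolute value. Put
$$e=[K_\ell^\times:\mathbb Q_\ell^\times\mathcal O_\ell^\times],\qquad h_p=[\mathcal O_{K,p}^\times:\mathcal O_p^\times].$$
For $p\mid D$ we have $h_p=[\mathcal O_{K,p}:\mathcal O_p](1-\epsilon(p)/p)$. Also $\#\mathrm{Cl}(D)=h_K\prod_{p\mid D}h_p$, since $\mathcal O_K^\times=\{\pm1\}$.

**Input C** ([Si, IV.4.4 and V.4.1], [KM, §12.4]). On the formal group of the Legendre curve, in the parameter $x=-X/Y$,
$$[\ell](x)=\ell\,U(x)+V(x^\ell),\qquad U,V\in x\,\mathbb Z[\lambda][[x]].$$
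Modulo $\ell$, the linear coefficient of $V$ is the Hasse polynomial. Its roots are the supersingular $\lambda$, and they are simple (Igusa).

**Proposition 6.** *Suppose $\ell$ does not split, and let $\phi$ be an isomorphism. Then $\nu_k=0$ for large $k$, and*
$$e\,\Bigl(1-\bigl(\tfrac D\ell\bigr)\ell^{-1}\Bigr)\,\mu(\phi)=\sum_{k\ge0}\nu_k .$$

*Proof.* Put $\mu=\mu(\phi)$ and use the Legendre equations in which $\phi$ is the identity. The two formal groups are then group laws on the same open disc, congruent modulo $\lambda_1-\lambda_2$, and they contain all the $\ell$-power torsion. Subscripts $1,2$ distinguish them. Let $x_N$ be the parameter of the torsion point $\ell^{-N}\in K_\ell/\Lambda_{1,\ell}$ of $E_1$. We compute $v([\ell^N]_2(x_N))$ in two ways.

We need one remark. Take a power series with integral coefficients in a fixed finite extension of $\mathbb Q_\ell$, and suppose it reduces to an isogeny of degree $d$. The reduction vanishes to order $|d|^{-1}$, because the curve is supersingular. So the series multiplies valuations by $|d|^{-1}$ at all points of sufficiently small positive valuation. This is uniform as long as $|d|^{-1}$ is bounded.

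*Step 1: the size of $x_N$.* For $N\geq1$, the $\ell^2$ solutions of $[\ell]_1(x)=x_N$ are images of $x_{N+1}$ under units of $\mathcal O_\ell$. They have equal valuations, whose sum is $v(x_N)$. Hence $v(x_N)=\kappa\ell^{-2N}$ for a constant $\kappa$.

The points of exact order $\ell^N$ are the $z(x_N)$, with $z\in\mathcal O_\ell\smallsetminus\ell\mathcal O_\ell$ taken modulo $\ell^N$. They are the zeros of $[\ell^N]_1/[\ell^{N-1}]_1=\ell+\cdots$, so their valuations sum to $1$. For $N=1$ this gives $v(x_1)\le1/(\ell^2-1)$. For large $N$, with $\operatorname{vol}(\mathcal O_\ell)=1$, the remark gives
$$1=\kappa\int_{\mathcal O_\ell\smallsetminus\ell\mathcal O_\ell}\frac{dz}{|\operatorname{Nm}z|}=\kappa\,e\operatorname{vol}(\mathcal O_\ell^\times)=\kappa\,e\,(1-\ell^{-1})\Bigl(1-\bigl(\tfrac D\ell\bigr)\ell^{-1}\Bigr). \tag{5}$$
The middle equality holds because we are integrating a Haar measure of $K_\ell^\times$ over a fundamental domain for $\ell^{\mathbb Z}$.

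*Step 2: the first computation.* The zeros of $[\ell^N]_2$ are the points $y(x_N)$ with $y\in\mathfrak a/\ell^N\mathfrak a$. By Weierstrass preparation,
$$v([\ell^N]_2(x_N))=\sum_{y\in\mathfrak a/\ell^N\mathfrak a}v\bigl(x_N-_2y(x_N)\bigr). \tag{6}$$
The series $x-_2y(x)$ reduces to $\phi-y$, which has degree $Q(\alpha-y)+m$. This degree has no zero on the compact set $\mathfrak a_\ell$, because $\mathbb B_\ell$ is a division algebra and $\phi\notin\mathfrak a_\ell$. Hence $w(y)=|Q(\alpha-y)+m|^{-1}$ is bounded and locally constant, and $\nu_k=0$ for large $k$. For large $N$, with $\operatorname{vol}(\mathfrak a_\ell)=1$, the remark turns (6) into
$$v([\ell^N]_2(x_N))=\kappa\int_{\mathfrak a_\ell}w(y)\,dy. \tag{7}$$

*Step 3: the second computation.* By Input C,
$$[\ell]_2(x_1)=[\ell]_2(x_1)-[\ell]_1(x_1)=(\lambda_2-\lambda_1)\bigl(\text{unit}\cdot x_1^\ell+\text{a multiple of }\ell\bigr).$$
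Since $\ell v(x_1)<1$, this has valuation $\mu+\ell v(x_1)$. By (6) with $N=1$, its valuation is at least $\ell^2v(x_1)$. Hence $\mu>\ell v(x_1)$.

Now $[\ell^{N-1}]_2(x_N)$ is congruent to $[\ell^{N-1}]_1(x_N)=x_1$ modulo $\lambda_1-\lambda_2$. Applying $[\ell]_2$ and using Input C again,
$$v\bigl([\ell^N]_2(x_N)-[\ell]_2(x_1)\bigr)\ge\min(1+\mu,\ \ell\mu)>\mu+\ell v(x_1).$$
Therefore
$$v([\ell^N]_2(x_N))=\mu+\ell v(x_1)=\mu+\kappa/\ell. \tag{8}$$

Comparing (7) and (8),
$$\mu=\kappa\int(w-\ell^{-1})\,dy=\kappa(1-\ell^{-1})\int(1+\ell+\dots+w)\,dy=\kappa(1-\ell^{-1})\sum_k\nu_k.$$
Substituting (5) finishes the proof. ∎

If $\ell\nmid D$, then $e=1$ and $\alpha\in\mathfrak a_\ell$. Moreover $o_\ell(n)$ is odd, because $Q+m$ has no zero on $\mathfrak a_\ell$. The sequence $\nu_k$ is $1,\ell^{-1},1,\ell^{-1},\dots$ for $0\le k\le o_\ell(n)$, and $0$ afterwards. So
$$\mu(\phi)=\tfrac12(o_\ell(n)+1)\qquad(\ell\nmid D). \tag{9}$$

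The last input is needed only when a split prime $\ell$ divides $D$.

**Input D** (Serre–Tate; [Ka, Theorem 2.1]). The deformation space of an ordinary elliptic curve over $\overline{\mathbb F}_\ell$ is $\widehat{\mathbb G}_m$. Multiplication by an integer $r$ lifts to a homomorphism between the deformations with parameters $q_1,q_2$ if and only if $q_1^r=q_2^r$.

Write $\mu_v(\alpha)$ for $\mu(\alpha)$ if $\alpha$ is an isomorphism at $v$, and for $0$ otherwise.

**Proposition 7.** *Suppose $\ell\mid D$ splits. Let $\xi\in\mathfrak a$ have $n=0$, and suppose $\alpha\in\mathfrak a_p$ for all $p\ne\ell$. Then for large $k$,*
$$\nu_k=h_\ell\bigl(\mu_v(\alpha)+\mu_{\bar v}(\alpha)\bigr).$$

*Proof.* Since $E_1\not\cong E_2$, the order of $\alpha$ in $K/\mathfrak a$ is $\ell^j$ with $j\ge1$. If $\alpha$ is an isomorphism, Input D shows that $q_1/q_2$ is a root of unity of order $\ell^j$. The Legendre parameter is another coordinate on the deformation space, so
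$$\mu(\alpha)=v(q_1-q_2)=\frac1{\ell^{j-1}(\ell-1)}.$$

Let $o_\ell(D_0)=2b$ and $o_\ell(D)=2c$. In coordinates on $K_\ell=\mathbb Q_\ell^2$,
$$\mathfrak a_\ell=\{y\in\mathbb Z_\ell^2:y_1\equiv y_2\bmod \ell^b\},\qquad Q(z)=(\text{unit})\cdot\ell^{c-b}z_1z_2.$$
The coset $\alpha+\mathfrak a_\ell$ does not contain $0$. So for large $k$, the set defining $\nu_k$ consists of disjoint thin strips, one along each axis that the coset meets.

The coset meets the axis $z_1=0$ if and only if $\alpha_1\in\mathbb Z_\ell$. Now $t(\alpha_1+\alpha_2)$ is integral because $\xi\in\mathfrak a$, and $t\alpha_1\alpha_2$ is a unit. So $\alpha_1$ is integral if and only if it is a unit. By (3), this says that $\alpha$ is an isomorphism at the corresponding one of $v,\bar v$.

In that case $z_1$ is uniformly distributed in $\mathbb Z_\ell$, and near the axis $o_\ell(z_2)=o_\ell(\alpha_2-\alpha_1)=b-j$. So the strip is given by $o_\ell(z_1)\ge k-c+j$. It contributes $\ell^{c-j}=h_\ell\,\mu(\alpha)$ to $\nu_k$. The other axis is symmetric. ∎

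## 5. The factors $\delta_p$

Fix $\xi\in\mathfrak a$ with $n\geq0$, and $A\mid48$ with $A^2\mid n$. Let $\Omega_p$ be the set of antilinear maps $\beta$ of $K_p$ of degree $m$ such that $\alpha+\beta$ is integral at $p$. If $p\mid A$, we also require that $\beta/A$ be integral at $p$. The group $\mathcal O_p^\times$ acts on $\Omega_p$ by conjugation.

**Lemma 8.** *Let $n>0$. The number of orbits in $\Omega_p$ is $\rho_p(n/A^2)$ if $p\nmid D$, and $\delta_p(\xi)$ if $p\mid D$.*

*Proof.* Assume $(*)$ and use Lemma 1. The action becomes multiplication by the group $G=\{\bar u/u:u\in\mathcal O_p^\times\}$.

If $p\nmid D$, then $\Omega_p=\{z\in A\mathcal O_p:Q(z)=-m\}$. The norm $\mathcal O_p^\times\to\mathbb Z_p^\times$ is onto, with kernel $G$. So $z\mapsto (z/A)\mathcal O_p$ identifies the orbits with the ideals counted by $\rho_p(n/A^2)$.

If $p\mid D$, then $p$ is odd and $\Omega_p=\{z\in\alpha+\mathfrak a_p:Q(z)=-m\}$. Also
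$$G=\{x+y\sqrt D\in\mathcal O_p:\ x\equiv1\bmod p,\ x^2-Dy^2=1\},$$
since each such element $g$ equals $(1+g)/(1+\bar g)$.

Let $k$ be large and $j=k-o_p(m)$. Dividing $z$ by the square root of $-Q(z)/m$ in $1+p^j\mathbb Z_p$ shows that the set defining $\nu_k$ is $(1+p^j\mathbb Z_p)\Omega_p$. This is a disjoint union of sets $z(1+p^j\mathbb Z_p)G$, one for each orbit.

In $(1+p^j\mathbb Z_p)G$ the coordinate $y$ is arbitrary, and $x$ then runs over one class modulo $p^j$. So each of these sets has volume
$$p^{-j}\operatorname{vol}(z\mathcal O_p)=p^{-j}|t\operatorname{Nm}z|_p=p^{-j}|m|_p=p^{-k}.$$
Thus $\nu_k$ is eventually equal to the number of orbits. Hence $W_p$ is a polynomial, and $W_p(1)$ is that number. ∎

**Lemma 9.** *Let $n=0$ and $p\mid D$. Then $\delta_p(\xi)=h_p$ if $\alpha\in\mathfrak a_p$, and $\delta_p(\xi)=0$ otherwise.*

*Proof.* Assume $(*)$. We show that $\nu_k-\epsilon(p)\nu_{k-1}$ is eventually equal to the stated value. Then $W_p$ is a polynomial with this value at $1$.

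A compact open set not containing $0$ eventually contributes nothing to this difference. Indeed, its contribution to $\nu_k$ is eventually zero if $p$ does not split. If $p$ splits, its contribution comes from strips along the axes and is eventually constant. This settles the case $\alpha\notin\mathfrak a_p$.

If $\alpha\in\mathfrak a_p$, then $Q(\alpha)=1$ forces $p\nmid t$, so the coset is $\mathcal O_p$. By the previous paragraph we may enlarge it to $\mathcal O_{K,p}$. Then $\nu_k/[\mathcal O_{K,p}:\mathcal O_p]$ becomes $1+k(1-p^{-1})$ in the split case, $1$ in the ramified case, and alternately $1$ and $p^{-1}$ in the inert case. In each case the difference is $h_p$. ∎

## 6. Proof of the Theorem

For $\ell=2$ both sides of (2) vanish, by Proposition 5 and the definition of $\delta_2'$. Let $\ell$ be odd, and choose a representative $\mathfrak b$ of each class in $\mathrm{Cl}(D)$.

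Given $\xi$ and $A$, consider the pairs $(\mathfrak b,\beta)$ such that $A\mid\beta$ and $\phi=\alpha+\beta$ is an isomorphism for the lattices $(\mathfrak b\Lambda_1,\mathfrak b\Lambda_2)$. Let $\Sigma_v(\xi,A)$ be the sum of $\mu(\phi)-\frac12o_\ell(s)$ over these pairs. By Proposition 5 and Lemmas 2 and 4,
$$2v(\Pi)=\sum_{\substack{\xi\in\mathfrak a\\ n\ge0}}\ \sum_{\substack{(A,B)\in P_{s/s_\ell}(n)\\ \xi\in B\mathfrak a}}\Sigma_v(\xi,A).$$
Since $\operatorname{ord}_\ell|\Pi|^2=v(\Pi)+\bar v(\Pi)$, it remains to prove that
$$\tfrac12(\Sigma_v+\Sigma_{\bar v})=\delta'_\ell(\xi)\,R,\qquad\text{where }R=\rho^{(D\ell)}(n/A^2)\prod_{p\mid D,\ p\ne\ell}\delta_p(\xi). \tag{10}$$

**The case $n>0$.** By Lemma 8, $R=\prod_{p\neq\ell}\#(\Omega_p/\mathcal O_p^\times)$. If $\mathfrak b_p=u\mathcal O_p$, the condition on $(\mathfrak b,\beta)$ at $p\ne\ell$ is $u^{-1}\beta u\in\Omega_p$. So both sides of (10) vanish if $R=0$.

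Suppose $R\ne0$. The negative number $-m\operatorname{Nm}\mathfrak a/t$ is then a local norm from $K$ at every $p\neq\ell$. By Hilbert reciprocity it is not a norm at $\ell$. Hence $\ell$ does not split, and the quaternion algebra $(K,-m\operatorname{Nm}\mathfrak a/t)$ is $\mathbb B$. So $\mathbb B$ contains an antilinear $\beta_0$ of degree $m$.

By Hilbert 90, $K^\times/\mathbb Q^\times$ acts simply transitively by conjugation on the antilinear elements of $\mathbb B$ of degree $m$. Likewise $K_p^\times/\mathbb Q_p^\times$ acts simply transitively on the antilinear maps of $K_p$ of degree $m$.

Now let $\mathfrak b$ range over all invertible $\mathcal O$-ideals, and let $u\in K^\times$ act by $(\mathfrak b,\beta)\mapsto(u\mathfrak b,u\beta u^{-1})$. Since $\mathcal O^\times=\{\pm1\}$, our pairs represent each orbit exactly once. We may count the orbits by fixing $\beta=\beta_0$ instead. Then $\mathfrak b$ runs over the invertible ideals modulo $\mathbb Q^\times$, that is, over
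$$\bigoplus_pK_p^\times/\mathbb Q_p^\times\mathcal O_p^\times .$$
At $p\ne\ell$ there are $\#(\Omega_p/\mathcal O_p^\times)$ admissible components. At $\ell$ there is no condition, by (3), so there are $e$. The number of pairs is therefore $eR$.

For each pair we have $e\bigl(\mu(\phi)-\frac12o_\ell(s)\bigr)=\delta'_\ell(\xi)$. If $\ell\nmid D$, this is (9). If $\ell\mid D$, then $\ell\nmid s$, and Proposition 6 gives $e\mu(\phi)=\sum\nu_k=-W_\ell'(1)$. So $\Sigma_v=\delta_\ell'(\xi)R$, and the same holds for $\bar v$.

**The case $n=0$.** Here $\beta=0$. If $\ell\nmid D$, both sides of (10) vanish, by Lemma 2 and the definition of $\delta'_\ell$. They also vanish if $\alpha\notin\mathfrak a_p$ for some $p\neq\ell$, by (3) and Lemma 9.

In the remaining case, neither condition (3) nor the multiplicity computed in §4 depends on $\mathfrak b$. With Lemma 9 this gives
$$\Sigma_v=\#\mathrm{Cl}(D)\,\mu_v(\alpha),\qquad R=\frac{\#\mathrm{Cl}(D)}{2h_\ell}.$$
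So (10) says that $\delta'_\ell(\xi)=h_\ell\bigl(\mu_v(\alpha)+\mu_{\bar v}(\alpha)\bigr)$.

If $\ell$ splits, then $W_\ell=(1-X)^2\sum\nu_kX^k$. Thus $\delta'_\ell(\xi)=\lim\nu_k$, and the claim is Proposition 7.

If $\ell$ does not split, then $e=h_\ell$ in the inert case and $e=2h_\ell$ in the ramified case. Proposition 6 gives
$$\delta'_\ell(\xi)=(1-\epsilon(\ell))\sum_k\nu_k=(1-\epsilon(\ell))\,e\,\mu_v(\alpha)=2h_\ell\,\mu_v(\alpha),$$
and the same holds for $\bar v$. This proves (10) and the Theorem. ∎

## 7. The Yui–Zagier conjecture

For completeness we specialize (2), as is done in [LYY, §4]. Let $n>0$. For $y\in\mathfrak a_p$,
$$Q(\alpha+y)+m=1+\operatorname{Tr}(\xi\bar y/\sqrt{D_0})/\operatorname{Nm}\mathfrak a+Q(y).$$
This gives the following local values, which cover every $p\mid D$ when $D_0$ is fundamental.

- If $p\mid t$ and $\xi\in p\mathfrak a$, the polynomial is $1$ modulo $p$. So $W_p=1-X$.
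- If $p\mid t$ and $\xi\notin p\mathfrak a$, or if $p\,\|\,D$ and $p\nmid n$, then modulo $p$ it is linear in one coordinate, with unit coefficient. So all $\nu_k$ equal $1$, and $W_p=1$.
- If $p\,\|\,D$ and $p\mid n$, then $\alpha\in\mathfrak a_p$. Put $\chi=1$ if $-n\operatorname{Nm}\mathfrak a$ is a norm at $p$, and $\chi=-1$ otherwise. Then $\nu_k=1$ for $k<o_p(n)$, and $\nu_k=1+\chi$ afterwards. So $W_p=1+\chi X^{o_p(n)}$.

Now let $D_1=D_2=D$ be fundamental. If $\ell$ is the only prime at which $-n\operatorname{Nm}\mathfrak a$ is not a local norm, put $w(n)=2^{\#\{p\ne\ell\,:\,p\mid\gcd(n,D)\}}$. Otherwise put $w(n)=0$.

**Corollary.** *If $\ell$ splits, then $\operatorname{ord}_\ell|\Pi|=0$. If $\ell\neq3$ does not split, then*
$$\operatorname{ord}_\ell|\Pi|=\tfrac12w(|D|)+\sum_{j,\mathfrak b_1,\mathfrak b_2}w(\ell^j\operatorname{Nm}\mathfrak b_1).$$
*The sum is over $j\ge1$ and nonzero integral ideals $\mathfrak b_1,\mathfrak b_2$ such that $[\mathfrak b_2]=[\mathfrak a]$, $\ell^j\operatorname{Nm}\mathfrak b_1+\operatorname{Nm}\mathfrak b_2=|D|$, and $\mathfrak c=\mathfrak b_1\mathfrak b_2/2s'$ is integral with content $c$ satisfying*
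$$c\,\bigl(\ell^j\operatorname{Nm}\mathfrak c/c^2+5\bigr)\equiv0\pmod{s/s'}.$$

*Proof.* The split case is immediate from (2). No term has $n=0$, since $\mathfrak a$ is not principal. By the list above, the summand of (2) is $w(n)$ times the number of pairs $(j,\mathfrak b_1)$ with $j\ge1$, $A\mid\mathfrak b_1$ and $\ell^j\operatorname{Nm}\mathfrak b_1=n$.

The term $\xi=0$ contributes $w(|D|)$. The other $\xi$ correspond two-to-one to the ideals $\mathfrak b_2=\bar\xi\bar{\mathfrak a}^{-1}$. Since $n+\tilde n$ is prime to $6$, the pairs $(A,B)$ correspond to the admissible $r$ with $2r\mid\mathfrak b_1\mathfrak b_2$. As in Lemma 4, only $r=s'\gcd(c,s/s')$ can satisfy the congruence defining $P_s(n)$, and for this $r$ it is the stated congruence. ∎

For inert $\ell$ the exponent $j$ is odd, so $\ell^j$ may be replaced by $\ell$ in the congruence. If $-D$ is prime, all the weights that occur are $1$, and the order at $\ell=-D$ is $\frac12$. For $\ell=3$ the formula is (2) itself, with the local values above. This gives the Yui–Zagier conjecture in the form of [LYY, Theorem 1.4].

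For $D_1\ne D_2$, the group $\mathrm{Cl}(D)$ acts freely on $\mathrm{Cl}(D_1)\times \mathrm{Cl}(D_2)$, with orbits indexed by $[\mathfrak a]\in \mathrm{Cl}(D_0)$. Summing (2) over $[\mathfrak a]$ therefore factors the resultant of the two class polynomials.

**Example.** Take $D_1=D_2=-175$, which is not fundamental, and $s=24$. The class polynomial $X^6+X^5-4X+1$ has discriminant $3^4\,5^5\,7^2$. Sum (2) over the five nontrivial classes and halve. The terms $(n,\tilde n)=(75,100)$ and $(132,43)$ each give $3^2$, the term $(0,175)$ gives $5^5$, and $(175,0)$ gives $7^2$. All other terms vanish.
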